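\documentclass[]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\dt}{{\bullet}}
\newcommand{\ph}{\pi_1^{hodge}}
\newcommand{\pa}{\pi_1^{alg}}
\newcommand{\one}{{\bf 1}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title{A topological criterion for Hodge theoretic $K(\pi,1)$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Arapura \cite{A} attached to a smooth complex variety $X$ the group $\ph$, which is the part of the pro-algebraic fundamental group detected by admissible variations of rational mixed Hodge structure. For each such variation $V$ there are maps $H^i(\ph,V)\to H^i(X,V)$, and $X$ is a Hodge theoretic $K(\pi,1)$ when all of them are bijective. The final theorem of \cite{A} establishes this property for connected commutative algebraic groups, and for affine curves subject to a conjecture on relative Mal\v{c}ev completions. Artin neighbourhoods are left there as an expectation. The conjecture now follows from work of D'Addezio and Esnault \cite{DE} and Jacobsen \cite{Ja}. This settles degree one, and with it affine curves, but I know of no general result in higher degrees. More is known for the full complex pro-algebraic completion $\pa$. Call $X$ an algebraic $K(\pi,1)$ if $H^i(\pa,L)\cong H^i(X,L)$ for all $i$ and all complex local systems $L$. This depends only on the homotopy type of $X$, and Katzarkov, Pantev and To\"en \cite{KPT} have verified it for Artin neighbourhoods.

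The purpose of this paper is to compare the two groups in all degrees. The main result, theorem~\ref{thm:main}, says that for every smooth variety $X$ and every admissible variation $V$, the map
$$H^i(\ph,V)\otimes\C\to H^i(\pa,V\otimes \C)$$
is injective, and the two sides have the same image in $H^i(X,V\otimes\C)$. The map is bijective for $i\le 2$, and this range cannot be enlarged. It follows that {\em every algebraic $K(\pi,1)$ is a Hodge theoretic $K(\pi,1)$}. In particular Artin neighbourhoods are, so such spaces form a basis for the Zariski topology of any smooth variety. I can prove the converse only under a hypothesis on the fundamental group (proposition~\ref{prop:converse}).

A cocycle on $\pa$ involves some auxiliary local system. The idea is to move this along an arc towards a variation of Hodge structure, and to take the Laurent coefficients of the cocycle. That local systems can be deformed to complex variations is due to Simpson \cite{Si2} and Mochizuki \cite{Mo2}. Bakker, Brunebarbe and Tsimerman \cite{BBT} found complex variations in a large class of subvarieties of the moduli space. Infinitesimal neighbourhoods of such points were exploited there and earlier in \cite{EKPR}. However, $\ph$ sees only summands of rational variations, and a complex variation need not be one, even when it is defined over a number field \cite{BL}. We get around this by combining Hitchin's Morse theory with a theorem of Moret-Bailly on totally real points. As a byproduct, every local system on $X$ can be deformed to a summand of a {\em rational} variation of Hodge structure (corollary~\ref{cor:ubiq}). No integrality is claimed for it.

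\section{Review of completions}

Throughout, $X$ is a smooth connected complex variety and $\pi=\pi_1(X,x)$. Local systems have finite rank and, unless stated otherwise, complex coefficients. We identify them with representations of $\pi$. Let $MHS(X)$ be the category of admissible graded polarizable variations of rational mixed Hodge structure. Admissibility includes quasi-unipotence of the monodromy at infinity. An object of $MHS(X)$ and its complex local system will be denoted by the same letter. We have categories
$$Loc(X)\supset QLoc(X)\supset HLoc(X)$$
consisting of all local systems, those which are quasi-unipotent at infinity, and the subquotients of objects of $MHS(X)$. The Tannaka dual of the first is $\pa$, and that of the last is $\ph\otimes\C$.

\begin{thm}[D'Addezio-Esnault {\cite[4.4]{DE}}]\label{thm:DE}
Every finite dimensional representation of $\ph$ embeds in an object of $MHS(X)$. These representations are closed under extensions in the category of rational local systems.
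\end{thm}

The second assertion amounts to $H^1(\pi,\OO(\ph))=0$, so it survives extension of scalars. Thus a local system lies in $HLoc(X)$ exactly when its simple constituents are summands of polarizable rational variations of Hodge structure which are quasi-unipotent at infinity.

We may assume that $X$ is quasi-projective. Indeed, the Jouanolou-Thomason device gives an affine variety $X'$ which is a Zariski locally trivial affine space bundle over $X$. The projection is a homotopy equivalence. A polarizable variation on $X'$ is constant along the fibres by the theorem of the fixed part, so it descends to $X$ by means of local sections. Hence $HLoc(X')=HLoc(X)$. So let $X=\bar X-D$, where $\bar X$ is smooth projective and $D=D_1\cup\ldots\cup D_s$ has simple normal crossings. We say that a local system has {\em level} $m$ if the eigenvalues of its monodromy around each $D_j$ are $m$th roots of unity.

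Fix a local system $V$. For any other local system $W$, let $\mathcal R(W)$ be the space of functions on $\pi$ spanned by the matrix coefficients of $\C\oplus V\oplus W$. Then
$$\CC^i_W = V_x\otimes \mathcal R(W)^{\otimes i}$$
is a subcomplex of the complex of inhomogeneous cochains of $\pi$. Denote its cohomology by $H^i_W(V)$. This is the bar complex of the finite dimensional algebra dual to $\mathcal R(W)$. Therefore $H^i_W(V)$ is $Ext^i(\C,V)$ in the category of subquotients of sums of copies of $\C\oplus V\oplus W$. The Hochschild complexes of our two groups are unions of such complexes, so
$$H^i(\pa,V)=\varinjlim_{W\in Loc(X)}H^i_W(V),\qquad
H^i(\ph\otimes\C,V)=\varinjlim_{W\in HLoc(X)}H^i_W(V),$$
where $V\in HLoc(X)$ in the second formula. For fixed $i$, set
\begin{align*}
\kappa(U,V,W)&=\dim\ker[H^i_U(V)\to H^i_{U\oplus W}(V)],\\
\iota(U,V,W)&=\dim\, im[H^i_{U\oplus W}(V)\to H^i(X,V)].
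\end{align*}

\begin{lemma}\label{lemma:ranks}
\
\begin{enumerate}
\item For fixed ranks, $\kappa$ and $\iota$ are $\Q$-constructible functions on the variety of triples of matrix representations. At a point over an extension field of $\C$, their values are given by the same construction over that field.
\item Let $\sigma$ be an exact linear or semilinear equivalence $Loc(X)\to Loc(X')$ or $QLoc(X)\to QLoc(X)$, with $\sigma\C\cong \C$. Suppose that it is accompanied by a (semi)linear isomorphism of $\delta$-functors between the cohomology of $L$ and that of $\sigma L$. Then $\sigma$ preserves $\kappa$ and $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of the group algebra in a representation of rank $r$ is spanned by the words of length less than $r^2$ in the generators and their inverses. On a stratum where a given set of words is a basis, the differentials of $\CC^\dt_W$ are regular functions of the matrix entries. The variety $X$ is homotopy equivalent to a finite complex. Choose a chain map from the cellular complex of its universal cover to the bar resolution. Then the map to $H^i(X,V)$ is given by evaluating cochains on finitely many tuples of elements of $\pi$. So both numbers are obtained from ranks of matrices with entries defined over $\Q$. This proves (1).

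For (2), use the description of $H^i_W(V)$ as an $Ext$ group. The image in $H^i(X,V)$ of a Yoneda extension is the iterated coboundary of $1\in H^0(X,\C)$.
\end{proof}

\section{Monodromy at infinity}

The first step is to make the auxiliary local system quasi-unipotent. The use of the Gelfond-Schneider theorem for such purposes goes back to Simpson \cite{Si3}; see also \cite{BW} and \cite[thm 1.11]{BBT}. We need a relative form of the argument, because $U$ and $V$ have to stay fixed, and they need not have any arithmetic significance.

\begin{prop}\label{prop:qu}
Let $U,V\in QLoc(X)$ and $W\in Loc(X)$. Then there exists $W'\in QLoc(X)$, of the same rank as $W$, such that $\kappa(U,V,W')=\kappa(U,V,W)$ and $\iota(U,V,W')=\iota(U,V,W)$.
\end{prop}

\begin{proof}
Let $U$ and $V$ have level $m_0$. Let $R$ be the variety of all pairs of matrix representations of level $m_0$ with the same ranks as $U$ and $V$. By a {\em solution} for $y\in R$, we mean a local system of rank $w=rank\, W$ for which $\kappa$ and $\iota$ take the given values. Let $B_m\subset R$ be the set of points which have a solution, but none of level $m$. These sets are $\Q$-constructible, and they shrink when $m$ is replaced by a multiple. Choose $m$ so that the Zariski closure $\bar B_m$ is minimal. We have to show that it is empty.

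Let $\TT=(\C^*)^{sw}$. Let $E\subset B_m\times \TT$ be the set of pairs $(y,c)$ such that $c$ lists the eigenvalues of some solution for $y$ around $D_1,\ldots,D_s$. It is $\Q$-constructible. We claim that

\smallskip
\noindent{\em every irreducible component of $\bar E$ has the form $Z\times cH$, where $H\subset\TT$ is a subtorus and $c$ is a torsion point.}
\smallskip

This suffices. For if $Z$ is a component of $\bar B_m$, then some component $Z\times cH$ of $\bar E$ lies over it. Torsion points are dense in $cH$, so for one of them, say $c'$, the set $E$ contains a dense open subset of $Z\times\{c'\}$. If $m'$ is divisible by $m$ and by the order of $c'$, then $\bar B_{m'}$ does not contain $Z$. This contradicts minimality.

To prove the claim, we introduce a second algebraic structure. Let $\bar C\subset\bar X$ be a complete intersection curve through $x$, cut out by very ample divisors which are successively transverse to the strata of $D$. By the Lefschetz theorem, $\pi_1(\bar C-D)\to\pi$ is onto, and the same holds for all conjugates of the situation. Let $R_{dR}$ be the moduli space of pairs of logarithmic connections on $(\bar C,\bar C\cap D)$ of the given ranks, framed at $x$, whose residues have eigenvalues in $\frac1{m_0}\Z\cap[0,1)$. These form a bounded family, since the degrees of subconnections are bounded, and the framing leaves no automorphisms. So $R_{dR}$ is an algebraic space of finite type. We give it the reduced structure. Monodromy identifies it analytically with the space of pairs of representations of $\pi_1(\bar C-D)$ of level $m_0$. The inverse is Deligne's canonical extension \cite{D}, which works in families because the relevant logarithm of a local monodromy is a fixed polynomial in it. Thus $R$ is a closed analytic subset of $R_{dR}$. Let
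$$\tilde E\subset R_{dR}\times\C^{sw}$$
be the preimage of $E$ under $(y,r)\mapsto (y,e^{2\pi i r})$. Its closure $\hat E$ in the classical topology is the preimage of $\bar E$, and so it is an analytic set.

For $\tau\in Aut(\C)$, conjugation of regular connections is a semilinear equivalence $Loc(X)\to Loc(X^\tau)$. It is compatible with cohomology by Deligne's comparison theorem \cite{D}, and it acts by $\tau$ on the eigenvalues of residues. By lemma~\ref{lemma:ranks}, $\tau(\tilde E)$ is therefore the set $\tilde E$ constructed for $X^\tau$ with the same numerical data. In particular, $\tilde E$ is stable under $Aut(\C/k)$, for a countable algebraically closed field of definition $k$. An orbit of this group is the set of generic points of an irreducible $k$-subvariety. So $\tilde E$ is covered by countably many irreducible algebraic subvarieties $Y\subset R_{dR}\times \C^{sw}$ with the following property: $\tilde E$ contains the complement of countably many proper algebraic subvarieties of $Y$. Any $Y$ with this property lies in $\hat E$. By Baire's theorem, each irreducible component of $\hat E$ is one of the countably many. Hence the components of $\hat E$ are algebraic, and they are the maximal subvarieties with the property. It follows that $\tau$ takes them to the corresponding components for $X^\tau$.

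Now let $\Gamma$ be a component of $\bar E$, and $\tilde\Gamma$ a component of $\hat E$ over it. The stabilizer of $\tilde \Gamma$ in $\Z^{sw}=\pi_1(\TT)$ is the image $\Lambda$ of the fundamental group of the smooth locus $\Gamma^{reg}$. Since $\tilde\Gamma$ is algebraic, it is stable under translation by $\Lambda\otimes\C$. So $\Gamma$ is stable under the corresponding subtorus $H$. The morphism $\Gamma^{reg}\to\TT/H$ is trivial on fundamental groups. It must be constant, because a dominant morphism from a smooth variety to $\C^*$ has image of finite index on $\pi_1$. Therefore $\Gamma=Z\times cH$ for some $c$.

Finally, let $\chi$ be an integral linear form on $\C^{sw}$ vanishing on $\Lambda$, and let $\alpha$ be its constant value on $\tilde\Gamma$. Since $\Gamma$ is defined over $\bar\Q$, the number $e^{2\pi i\alpha}$ is algebraic. The same reasoning on $X^\tau$ shows that $e^{2\pi i\tau(\alpha)}$ is algebraic for every $\tau$. So $\alpha$ has only countably many conjugates, and is itself algebraic. By the Gelfond-Schneider theorem, it is rational. Thus $cH$ contains a torsion point.
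\end{proof}

\section{The circle action}

A semisimple object $L$ of $QLoc(X)$ carries a tame pluriharmonic metric whose Higgs field $\theta$ has nilpotent residues. The metric is unique up to automorphisms of $L$, and it is compatible with pullback \cite{Si1,Si2,Mo1}. Write the flat connection as $\nabla+\theta+\theta^\dagger$, with $\nabla$ unitary. For $|t|=1$, let $L_t$ be the local system defined by $\nabla+t\theta+\bar t\theta^\dagger$. This is an action of the circle on the isomorphism classes of semisimple objects of $QLoc(X)$. It preserves simplicity and the eigenvalues at infinity, and on a curve it preserves the conjugacy classes of the local monodromies. The local system $L_{-1}$ is the conjugate dual of $L$. The fixed points are the local systems underlying polarizable complex variations of Hodge structure \cite{Si1,Si2,Mo2}.

We need to extend this action to objects which are not semisimple.

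\begin{prop}\label{prop:sigma}
For each $t$ with $|t|=1$, there is an exact linear autoequivalence $\sigma_t$ of $QLoc(X)$ such that
\begin{enumerate}
\item $\sigma_tL\cong L_t$ when $L$ is simple,
\item $\sigma_tV\cong V$ when $V\in MHS(X)$,
\item there is an isomorphism of $\delta$-functors $H^\dt(X,\sigma_tL)\cong H^\dt(X,L)$.
\end{enumerate}
\end{prop}

For projective $X$, such equivalences come from \cite[\S3]{Si2}. In general we will deduce the proposition from Mochizuki's theory. Let $MTM(X)$ be the abelian category of algebraic mixed twistor $\mathcal D$-modules; we suppress the shift by $\dim X$. A semisimple $L\in QLoc(X)$ determines a pure object $L^{tw}$, whose fibre at the twistor parameter $\lambda\in\C^*$ is $\nabla+\lambda^{-1}\theta+\lambda\theta^\dagger$. Let $TS(X)\subset MTM(X)$ be the full subcategory of objects whose weight graded pieces are twists of these. They are admissible variations of mixed twistor structure, and $TS(pt)$ is the category of mixed twistor structures of \cite{Si4}. Let $p:X\to pt$ be the projection. The facts that we use are as follows \cite[chaps 9, 13, 14]{Mo3}; see also the review in \cite[\S4]{BBT}.

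\begin{enumerate}
\item[(T1)] $TS(X)$ is Tannakian over $\C$, and closed under extensions in $MTM(X)$. The fibre at $\lambda=1$ is an exact faithful tensor functor $\phi:TS(X)\to QLoc(X)$. It is compatible with $p^*$ and with restriction to $x$.
\item[(T2)] Direct image under $p$ gives a $\delta$-functor $h^\dt:TS(X)\to TS(pt)$ lifting $H^\dt(X,\phi(-))$. It commutes with tensor product by constant objects, and $p^*h^0M\to M$ lifts the inclusion of the invariants. Since $Ext^2$ vanishes in $TS(pt)$, adjunction gives exact sequences
$$0\to Ext^1(\one,h^{i-1}M)\to Ext^i_{MTM(X)}(\one,M)\to Hom(\one,h^iM)\to0.$$
\item[(T3)] The Rees construction lifts $V\in MHS(X)$ to an object $V^{tw}\in TS(X)$ which is equivariant under scaling of $\lambda$.
\end{enumerate}

The substitution $\lambda\mapsto t^{-1}\lambda$ preserves the unit circle, commutes with $\lambda\mapsto -1/\bar\lambda$, and preserves the ring generated by functions and $\lambda$ times vector fields. These are the data from which twistor modules are defined. So by transport of structure we get an exact autoequivalence $r_t$ of $MTM(X)$. It restricts to a tensor autoequivalence of $TS(X)$ commuting with $p^*$, and we have $r_tL^{tw}\cong (L_t)^{tw}$ and $r_tV^{tw}\cong V^{tw}$.

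\begin{proof}[Proof of proposition~\ref{prop:sigma}]
We first repeat the argument of \cite[4.4]{DE} to see that every $L\in QLoc(X)$ embeds in some $\phi(M)$. By induction on the length, we may assume that $L$ is an extension of $\phi(M'')$ by a subobject of $\phi(M')$. Let $H=h^1(M''^*\otimes M')$. By (T2), the identity of $H$ lifts to an extension $M$ of $p^*H\otimes M''$ by $M'$. Then $\phi(M)$ is the universal extension, so $L$ embeds in $\phi(M\oplus M'')$.

Let $G,\G,\Pi$ be the Tannaka duals of $QLoc(X)$, $TS(X)$, $TS(pt)$. By the previous paragraph, (T2), and the criterion of \cite[thm A.1]{EHS}, the sequence
$$1\to G\to\G\to\Pi\to1$$
is exact. It is split by $x$. Let $\OO$ be the regular representation $\OO(\Pi)$, viewed as an algebra in $Ind\text{-}TS(pt)$ or $Ind\text{-}TS(X)$. Induction $I$ from $G$ to $\G$ is an exact equivalence between $Ind\text{-}QLoc(X)$ and the category of $\OO$-modules in $Ind\text{-}TS(X)$. Its inverse takes the fibre at the identity of $\Pi$, and $I(\phi M)=\OO\otimes M$.

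The algebra $r_t\OO$ is the coordinate ring of a $\Pi$-torsor. It has countable dimension, because $TS(pt)$ has countably many simple objects and finite dimensional $Ext^1$'s. So the torsor has a complex point, and we can choose an isomorphism of algebras $r_t\OO\cong \OO$. Then $r_t$ acts on $\OO$-modules, and we set $\sigma_t=I^{-1}r_tI$. This preserves objects of finite length. We have $\sigma_t\phi(M)\cong\phi(r_tM)$, which gives (1) and (2).

Extend $h^i$ and $Ext^i_{MTM(X)}(\one,-)$ to ind-objects by passing to the limit. Since $r_t$ preserves the latter functor, (3) will follow if the morphism of $\delta$-functors
$$Ext^i_{MTM(X)}(\one,I(L))\to H^i(X,\phi I(L))\to H^i(X,L)$$
is an isomorphism. The object $h^iI(L)$ is an $\OO$-module in $Ind\text{-}TS(pt)$, so it has the form $\OO\otimes N^i$ for a vector space $N^i$. In particular it is injective, and (T2) identifies the left side with $N^i$. On the other hand, $\phi I(L)$ is a local system of free $\OO(\Pi)$-modules whose fibre at the identity is $L$. Its cohomology is computed by a bounded complex of free modules, and we have just seen that this cohomology is free. Therefore it commutes with passage to the fibre, and $N^i\cong H^i(X,L)$.
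\end{proof}

\section{Rational variations}

Let $M(X,n)$ be the character variety of $\pi$ in rank $n$. It is affine over $\Q$, its coordinate ring is generated by traces, and its complex points are the semisimple local systems. From now on, Galois conjugation refers to this $\Q$-structure. A subset is {\em invariant} if it is stable under the circle action.

We start with a smooth curve $C$. Let $M^u(C,n)\subset M(C,n)$ be the locus where the local monodromies are unipotent. Let $N$ be the smooth variety of simple local systems on $C$ of a given rank, whose local monodromies lie in given unipotent conjugacy classes. It is defined over $\Q$. We use two facts.

\begin{enumerate}
\item[(H1)] The circle action on $M^u(C,n)$ is continuous. This is because the correspondence with logarithmic Higgs bundles having nilpotent residues is a homeomorphism \cite[thm 1.12]{BBT}.
\item[(H2)] The $L^2$ metric on $N$ is hyperk\"ahler. Among its complex structures $I,J,K$, the first is that of the Higgs bundles, and the second is the given complex structure of $N$. This is due to Hitchin \cite{Hi} for compact curves, and to Biquard and Boalch \cite[thm 0.2]{BB} in general. (They write out the analysis for semisimple residues, and refer to \cite{Bi} for the nilpotent part.)
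\end{enumerate}

Hitchin's description of the circle action \cite[\S\S6, 7]{Hi} carries over to $N$. Indeed, near a puncture, multiplication of $\theta$ by $t$ is undone on the model solution by a diagonal unitary gauge transformation, and $\theta$ is square integrable because its residue is nilpotent. So the circle acts smoothly on $N$ by isometries which preserve $I$, and $t$ multiplies the $I$-holomorphic symplectic form $\omega_J+i\omega_K$ by $t$. Up to a nonzero constant factor, the energy $\|\theta\|^2_{L^2}$ is a moment map for $\omega_I$. All of this applies equally to a product of such spaces, with the sum of the energies.

\begin{lemma}\label{lemma:min}
Let $Y$ be a connected smooth invariant subvariety of such a product, on which the energy is proper. Then the fixed locus of $-1$ in $Y$ has a nonempty open subset consisting of fixed points of the whole circle.
\end{lemma}

\begin{proof}
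We may assume that $d=\dim Y>0$. The tangent bundle of $Y$ is stable under $J$ and under the circle. The element $i$ takes $J$ to $\pm K$. So the tangent bundle is stable under $K$ and $I$ as well, and $Y$ is a hyperk\"ahler submanifold. Let $y\in Y$ be a minimum of the energy. It is a critical point of the moment map on $Y$, hence a fixed point. Decompose $(T_yY,I)=\bigoplus T_k$ into weight spaces. The Hessian of the energy on $T_k$ is a fixed nonzero multiple of $k\|v\|^2$, so no two weights have opposite signs. The holomorphic symplectic form pairs $T_k$ perfectly with $T_{1-k}$. It follows that only $k=0$ and $k=1$ occur, and that $T_0$ has real dimension $d$. Thus the fixed locus of the circle is a manifold of real dimension $d$ near $y$. It lies in the fixed locus of $-1$. This is also a manifold of real dimension $d$, since $-1$ is an antiholomorphic involution for $J$. So the two coincide near $y$.
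\end{proof}

We recall the theorem of Moret-Bailly \cite[thm 1.3]{MB}, in the case of the real places. Let $T$ be a smooth geometrically connected quasi-projective variety over a totally real number field $F$. For each real place $v$, let $\Omega_v\subset T(F_v)$ be nonempty and open. Then $T$ has a point over a totally real finite extension of $F$, all of whose conjugates over $v$ lie in $\Omega_v$, for each $v$.

\begin{lemma}\label{lemma:curve}
Let $S\subset M^u(C,n)$ be nonempty, invariant and $\Q$-constructible. Then $\bar S$ contains a $\bar\Q$-point all of whose Galois conjugates are fixed by the circle.
\end{lemma}

\begin{proof}
By (H1), the closure of an invariant constructible set is invariant. Let $Z$ be minimal among the nonempty closed invariant subsets of $\bar S$ which are defined over $\Q$. Every nonempty invariant $\Q$-constructible subset of $Z$ is dense. Since a constructible set and its complement cannot both be dense, the only such subset is $Z$.

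In particular, all points of $Z$ have the form $\bigoplus L_j^{m_j}$, with the $L_j$ simple and distinct, for one and the same list of multiplicities, ranks and local conjugacy classes. Let $N_j$ be the corresponding moduli spaces, and let $Y\subset \prod N_j$ be the reduced preimage of $Z$ under $(L_j)\mapsto\bigoplus L_j^{m_j}$. It is invariant and defined over $\Q$, and $Y\to Z$ is onto with finite fibres. A complex variety cannot be a $C^\infty$ submanifold near a singular point \cite[\S2]{Mi}. So the singular locus of $Y$ is invariant. Its image in $Z$ has smaller dimension, and must be empty. Thus $Y$ is smooth.

Next we check that the energy is proper on $Y$. Represent $\gamma\in\pi_1(C)$ by a family of parallel loops sweeping out an immersed annulus. By the Cauchy-Schwarz inequality, the harmonic map takes one of them to a path whose length is at most a constant times the square root of the energy. This bounds the eigenvalues of $\gamma$. So a sequence in $Y$ of bounded energy has a subsequence along which each $L_j$ converges to a semisimple local system $L_j'$. The sum $\bigoplus L_j'^{\,m_j}$ lies in $Z$, so it has length $\sum m_j$, and each $L_j'$ is simple. The ranks of the powers of the logarithm of a local monodromy can only drop in the limit, while their sums weighted by the $m_j$ are constant on $Z$. Hence $L_j'\in N_j$, and the subsequence converges in $Y$.

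Since $Y$ is stable under complex conjugation and under $-1$, it is stable under duality, which is an involution defined over $\Q$. Let $Y'$ be the twist of $Y$ by this involution with respect to $\Q(i)/\Q$. Then $Y'(\C)=Y(\C)$, and $Y'(\R)$ is the fixed locus of $-1$. By lemma~\ref{lemma:min}, each connected component of $Y'(\C)$ contains a nonempty open subset of $Y'(\R)$ consisting of fixed points of the circle. In particular, the field of constants of a $\Q$-irreducible component of $Y'$ is totally real. Moret-Bailly's theorem now gives $y\in Y'(\bar\Q)$ all of whose conjugates are fixed by the circle. The conjugates of $y$ as a point of $Y$ are among these points and their duals. The dual of a variation of Hodge structure is again one, so they are all fixed. The image of $y$ in $Z$ is the required point.
\end{proof}

\begin{thm}\label{thm:rational}
Let $S\subset M(X,n)$ be a nonempty invariant $\Q$-constructible set of local systems of level $m$. Then $\bar S$ contains a direct summand of a polarizable rational variation of Hodge structure of level $m$.
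\end{thm}

\begin{proof}
Take a Lefschetz curve in $X$ as in the proof of proposition~\ref{prop:qu}. If it is not compact, remove one more point, and pass to the cover associated to its homology modulo $m$. We obtain $f:C\to X$ such that $\pi_1(C)$ has image of finite index in $\pi$, and such that $f^*$ takes the locus of level $m$ to $M^u(C,n)$. Each $\gamma\in\pi$ has a power in the image, so its trace is integral over the coordinate ring of $M(C,n)$. Hence $f^*$ is a finite morphism. It is defined over $\Q$ and commutes with the circle action. Applying lemma~\ref{lemma:curve} to $f^*S$, we find $L\in\bar S(\bar\Q)$ such that $f^*L'$ is fixed for every Galois conjugate $L'$ of $L$. The path $t\mapsto L'_t$ is continuous and lies in a fibre of $f^*$, so it is constant. Thus each $L'$ underlies a polarizable complex variation of Hodge structure, which we may take to have weight $0$.

Choose a model of $L$ over a number field, and let $V_0$ be the rational local system obtained by restriction of scalars. Then $V_0\otimes\C$ is a sum of conjugates of $L$, so it is a polarizable complex variation. Set $V=V_0\oplus V_0$. Since $V\otimes\R$ is the real local system underlying $V_0\otimes \C$, it is a real variation of weight $0$, with a flat symmetric polarization $Q$. The space of flat symmetric forms is defined over $\Q$, so there are rational forms $Q'$ in it arbitrarily close to $Q$. Write $Q'(v,w)=Q(Av,w)$, where $A$ is a flat self-adjoint endomorphism close to $1$. The binomial series gives a flat self-adjoint square root $g$ of $A$, and $Q'(v,w)=Q(gv,gw)$. After moving the Hodge decomposition by $g^{-1}$, we obtain a rational variation on $V$ polarized by $Q'$. It has level $m$, and $L$ is a summand of it.
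\end{proof}

\begin{cor}\label{cor:ubiq}
Every connected component of $Hom(\pi,GL_n(\C))$ contains a direct summand of a polarizable rational variation of Hodge structure which is quasi-unipotent at infinity.
\end{cor}

\begin{proof}
The components correspond to those of $M(X,n)$. By Esnault and Kerz \cite{EK}, the given one has a point of some level $m$. Let $S$ be the locus of level $m$ in the union of its Galois conjugates. This is closed, and it is invariant because the orbits of the circle are connected. A suitable conjugate of the point provided by the theorem lies in the given component.
\end{proof}

Here is the form in which the theorem will be applied.

\begin{cor}\label{cor:arc}
Let $S\subset Hom(\pi,GL_n(\C))$ be a nonempty $\Q$-constructible set of local systems of level $m$, which is stable under isomorphism and under all $\sigma_t$. Then there is a representation $\mathcal W:\pi\to GL_n(\C[[u]])$ which defines a $\C((u))$-point of $S$, and such that $\mathcal W/u^k\in HLoc(X)$ for all $k$.
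\end{cor}

\begin{proof}
By proposition~\ref{prop:sigma}, the image of $S$ in $M(X,n)$ is invariant. So its closure has a point $L\in HLoc(X)$. Choose a formal arc through $L$ whose generic point lies in the image. After replacing $u$ by a root, we can lift this to a $\C((u))$-point of $S$ whose composition factors are absolutely simple. All traces lie in $\C[[u]]$. Hence all eigenvalues are integral, and the traces of the composition factors lie in $\C[[u]]$ too. The $\C[[u]]$-span of $\pi$ in the endomorphisms of such a factor contains a basis, and lies in its own dual under the trace form. So it is an order, and the factor has a stable lattice. Conjugating by block diagonal powers of $u$, we can make the remaining entries of the generators of $\pi$ integral. This gives $\mathcal W$. The composition factors of $\mathcal W/u^k$ are those of $L$, so theorem~\ref{thm:DE} applies.
\end{proof}

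\section{Cohomology}

\begin{thm}\label{thm:main}
Let $X$ be a smooth connected complex variety, and $V\in MHS(X)$. Then for every $i$, the map
\begin{equation}\label{eq:comp}
H^i(\ph,V)\otimes\C\to H^i(\pa,V\otimes\C)\tag{*}
\end{equation}
is injective, and its source and target have the same image in $H^i(X,V\otimes\C)$.
\end{thm}

\begin{proof}
We work with complex coefficients. Fix $U\in MHS(X)$. Let $A^h\subseteq A$ be the kernels of the maps from $H^i_U(V)$ to the source and the target of \eqref{eq:comp}. Let $B^h\subseteq B$ be the images of the source and the target in $H^i(X,V)$. We will show that $A^h=A$ and $B^h=B$. Every class in the source comes from $H^i_U(V)$ for some $U$, so this will prove the theorem.

Since $A$ and $B$ are finite dimensional, there is a local system $W$ such that
$$\kappa(U,V,W)=\dim A,\qquad \iota(U,V,W)=\dim B.$$
By proposition~\ref{prop:qu}, we may assume that $W$ has some level $m$. Let $S$ be the set of all matrix representations of this rank and level which satisfy the two equations. It is $\Q$-constructible, because $U$ and $V$ are defined over $\Q$. The functor $\sigma_t$ preserves rank and level, and fixes $U$ and $V$. So $S$ is stable under $\sigma_t$ by lemma~\ref{lemma:ranks}. Let $\mathcal W$ be given by corollary~\ref{cor:arc}, and form the complex $\CC^\dt_{U\oplus\mathcal W}$ over $\C((u))$.

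A cochain $c$ in this complex has a Laurent expansion $c=\sum u^kc_k$, in which the $c_k$ are complex cochains of $\pi$. The coefficient of $u^k$ in a matrix entry of $\mathcal W$ is a matrix coefficient of $\mathcal W/u^{k+1}$, which lies in $HLoc(X)$. Therefore each $c_k$ belongs to the Hochschild complex of $\ph\otimes\C$ with values in $V$. The differential involves only the action on $V$, which does not depend on $u$. So $(dc)_k=d(c_k)$.

If $c$ is a cocycle of degree $i$, then so is each $c_k$. The class of $c$ in $H^i(X,V)\otimes\C((u))$ is $\sum u^k[c_k]$, and this lies in $B^h\otimes\C((u))$. Thus
$$\dim B=\iota(U,V,\mathcal W)\le\dim B^h.$$
Next, suppose that a cocycle $c\in \CC^i_U\otimes\C((u))$ becomes a coboundary $db$ in $\CC^\dt_{U\oplus\mathcal W}$. Then $c_k\in\CC^i_U$ and $c_k=db_k$, so $[c_k]\in A^h$ for all $k$. Hence $[c]\in A^h\otimes\C((u))$, and
$$\dim A=\kappa(U,V,\mathcal W)\le \dim A^h.\qedhere$$
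\end{proof}

It is natural to ask whether \eqref{eq:comp} is always an isomorphism. The answer is as follows.

\begin{prop}\label{prop:sharp}
The map \eqref{eq:comp} is bijective for $i\le2$. There is a smooth quasi-projective variety for which it is not surjective when $i=3$ and $V=\Q$.
\end{prop}

\begin{proof}
The map $H^i(\pa,L)\to H^i(X,L)$ is bijective for $i\le1$ and all $L$. By dimension shifting, it is injective for $i=2$. So the first statement follows from the theorem.

Let $F$ be the free group on two generators, and let $\Gamma$ be the kernel of the homomorphism $F^3\to\Z$ which sends all six generators to $1$. By Dimca, Papadima and Suciu \cite{DPS}, $\Gamma$ is the fundamental group of a smooth quasi-projective variety. It has countably many rational representations, so $H^3(\ph,\Q)$ has countable dimension.

For $z\in\C^*$, let $L_z$ be the character of $F$ taking both generators to $z$. Let $\eta_z\in H^1(F,L_z)$ be the class with values $1$ and $0$ on the generators. The character $L_z\boxtimes L_z\boxtimes L_z$ is trivial on $\Gamma$, so $\eta_z\times\eta_z\times\eta_z$ restricts to a class $\alpha_z\in H^3(\Gamma,\C)$. Being a product of classes of degree one, it comes from $H^3(\pa,\C)$. Let $e,e'$ be the $1$-cells of the figure eight. Then $(e-e')^{\times3}$ defines a cycle on the infinite cyclic cover of the product of three figure eights, which is a $K(\Gamma,1)$. The value of $\alpha_z$ on the $n$th translate of this cycle is $z^n$. So the $\alpha_z$ are linearly independent, and $H^3(\pa,\C)$ has uncountable dimension.
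\end{proof}

\section{Hodge theoretic $K(\pi,1)$'s}

\begin{thm}\label{thm:Kpi1}
For a smooth connected complex variety $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is a Hodge theoretic $K(\pi,1)$.
\item $H^i(\pa,V\otimes\C)\to H^i(X,V\otimes\C)$ is surjective for all $i$ and all $V\in MHS(X)$.
\item $H^i(\ph\otimes\C,L)\to H^i(X,L)$ is bijective for all $i$ and all $L\in HLoc(X)$.
\end{enumerate}
In particular, every algebraic $K(\pi,1)$ is a Hodge theoretic $K(\pi,1)$.
\end{thm}

\begin{proof}
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear. Assume (2). By theorem~\ref{thm:main}, $H^i(\ph,V)\to H^i(X,V)$ is surjective for all $V\in MHS(X)$. We conclude by the usual effacement argument (cf. \cite[7.1]{A}). A class in $H^i(X,\OO(\ph))$ comes from a finite dimensional subrepresentation of $\OO(\ph)$. By theorem~\ref{thm:DE} and the injectivity of $\OO(\ph)$, the inclusion of this subrepresentation factors through some $V\in MHS(X)$. So the class comes from $H^i(\ph,V)$, and therefore from $H^i(\ph,\OO(\ph))$. This vanishes for $i>0$. Thus $H^\dt(X,-)$ is effaceable on $Ind\text{-}HLoc(X)$, and (3) follows.
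\end{proof}

Following \cite{KPT}, a group is {\em algebraically good} if its cohomology with coefficients in any finite dimensional complex representation agrees with that of its pro-algebraic completion. So an aspherical variety is an algebraic $K(\pi,1)$ exactly when its fundamental group is algebraically good. Examples are finitely generated abelian groups, free groups, surface groups, and the fundamental groups of Artin neighbourhoods \cite[\S4]{KPT}. The K\"unneth formula shows that a product of algebraic $K(\pi,1)$'s is another one. The next corollary therefore contains \cite[7.3]{A}, and confirms the expectation stated after it.

\begin{cor}
A smooth aspherical variety with algebraically good fundamental group is a Hodge theoretic $K(\pi,1)$. This applies to any smooth variety which is homotopy equivalent to a product of Artin neighbourhoods, connected commutative algebraic groups, and smooth curves other than ${\mathbb P}^1$. Every point of a smooth variety has a basis of Zariski neighbourhoods which are Hodge theoretic $K(\pi,1)$'s.
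\end{cor}

Asphericity alone is not enough. If $X$ is a compact quotient of a Hermitian symmetric domain by a torsion free irreducible lattice of higher rank, then $\pa$ is pro-reductive by Margulis's theorems, while $H^2(X,\Q)\ne0$. The method also gives a partial converse to the last sentence of theorem~\ref{thm:Kpi1}.

\begin{prop}\label{prop:converse}
Suppose that $\pi$ is algebraically good and has a classifying space with finite skeleta. Then $X$ is a Hodge theoretic $K(\pi,1)$ if and only if it is an algebraic $K(\pi,1)$.
\end{prop}

\begin{proof}
Let $X$ be a Hodge theoretic $K(\pi,1)$. By effacement, it is enough to show that $H^i(\pi,L)\to H^i(X,L)$ is onto for all $i$ and $L$. Fix $i$, and let $B\subset Hom(\pi,GL_n(\C))$ be the set where this fails. It is $\Q$-constructible by the finiteness assumption. Let $P_w$ be the set of $L$ such that $\iota(0,L,W)=\dim H^i(X,L)$ for some $W$ of rank $w$. These form an increasing sequence of constructible sets. Since $\pi$ is good, their union is the complement of $B$. As $\C$ is uncountable, this complement equals $P_w$ for some $w$.

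By lemma~\ref{lemma:ranks}, conjugation of regular connections by any $\tau\in Aut(\C)$ takes $B$ to the complement of the set $P_w$ for $X^\tau$, which is again $\Q$-constructible. Quasi-unipotent local systems are dense in any set with this property \cite[thm 1.11]{BBT}. So if $B$ is nonempty, its subset $S$ of level $m$ is nonempty for some $m$. By proposition~\ref{prop:qu}, a quasi-unipotent $L$ lies in $P_w$ if and only if $W$ can be chosen quasi-unipotent. Hence $S$ is stable under the $\sigma_t$. Let $\mathcal W$ be given by corollary~\ref{cor:arc}. By theorem~\ref{thm:Kpi1}, the maps
$$H^i(\pi,\mathcal W/u^k)\to H^i(X,\mathcal W/u^k)$$
are onto. These spaces are finite dimensional, so in the limit $H^i(\pi,\mathcal W)\to H^i(X,\mathcal W)$ is onto. After inverting $u$, this contradicts the fact that $\mathcal W$ is a $\C((u))$-point of $B$.
\end{proof}

I do not know whether the hypothesis on $\pi$ can be dropped, which would make the Hodge theoretic $K(\pi,1)$ property a homotopy invariant. Without it, the local systems needed to account for the cohomology of $\mathcal W/u^k$ might have unbounded rank as $k$ grows, and the argument gives no control over the limit.

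\end{document}
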